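\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{The Poisson equation on complete manifolds with positive spectrum and data without decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a complete manifold with positive spectrum and Ricci curvature bounded below, Munteanu and Sesum solved $\Delta u=f$ with $u$ of at most exponential growth when $f=O(r^{-1-\varepsilon})$. We determine the optimal hypothesis on the size of $f$ in every dimension. On surfaces no decay is needed: $f$ may grow like $e^{ar}$ for any $a<2\sqrt{\lambda_1}$, and this range is exact. In dimension at least three, a monotone majorant of $f$ suffices if and only if it is integrable.

We also characterize the surfaces in this class on which the Laplacian is surjective on functions of exponential growth. In any dimension, if the curvature is bounded, we solve the equation without decay by a function of double exponential growth, and we show that this rate is optimal in dimension at least three.
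\end{abstract}

\section{Introduction}

Let $M$ be a connected complete Riemannian manifold of dimension $n\ge2$. Our standing assumptions are that the bottom $\lambda_1(M)$ of the spectrum of $-\Delta$ is positive and that the Ricci curvature is bounded below. Fix $p\in M$ and write $r(x)=d(p,x)$. For a smooth function $f$ we look for solutions of
\begin{equation}\label{eq-pois}
\Delta u=f
\end{equation}
of \emph{exponential growth}, by which we mean that $|u|\le Ae^{Br}$ for some constants $A$ and $B$.

By Malgrange \cite{Mal}, equation (\ref{eq-pois}) always has a solution, but that argument does not control its growth. Munteanu and Sesum \cite[Theorem 1]{MS} found a solution of exponential growth when $|f|\le C(1+r)^{-1-\varepsilon}$. Munteanu, Sung and Wang \cite{MSW}, \cite[Theorem 4.1]{MSW2} showed that there is even a bounded solution whenever $|f|\le\omega(r)$ with $\omega$ nonincreasing and integrable. Catino, Monticelli and Punzo \cite{CMP} extended the existence result to positive essential spectrum and unbounded curvature. All these solutions are integrals of $f$ against the Green's function. The decay is sharp for this method, since on hyperbolic space the integral diverges for $f=(1+r)^{-1}$. However, divergence of the integral does not exclude other solutions of exponential growth.

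Our first result is that on surfaces the decay can be replaced by exponential growth. Let $V(x)$ denote the volume of the geodesic ball $B_x(1)$.

\begin{theorem}\label{thm-surface}
Let $M$ be a complete surface with positive spectrum and curvature bounded below. If
\[
|f|\le Ce^{ar}\qquad\text{for some }a<2\sqrt{\lambda_1(M)},
\]
then $\Delta u=f$ has a solution of exponential growth. If $V\ge ce^{-\gamma r}$ for some $c>0$ and $\gamma<2\sqrt{\lambda_1(M)}$, the same holds for every $a$.
\end{theorem}

The threshold is exact, and in higher dimensions the situation is entirely different. The next theorem gives the optimal form of the result of \cite{MS} in each dimension.

\begin{theorem}\label{thm-optimal}
Let $n\ge2$, $\lambda>0$, and let $\omega:[0,\infty)\to(0,\infty)$ be monotone. The following are equivalent.
\begin{enumerate}
\item[(i)] On every complete $n$-manifold with $\lambda_1(M)\ge\lambda$ and Ricci curvature bounded below, $\Delta u=f$ has a solution of exponential growth whenever $|f|\le\omega(r)$.
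\item[(ii)] The function $\omega$ satisfies
\[
\limsup_{t\to\infty}\frac{\log\omega(t)}t<2\sqrt\lambda\quad\text{if }n=2,
\qquad
\int_0^\infty\omega(t)\,dt<\infty\quad\text{if }n\ge3.
\]
\end{enumerate}
\end{theorem}

Here the sufficiency of (ii) for $n\ge3$ is the theorem of Munteanu, Sung and Wang. We prove the other three implications.

On a given surface, one geometric condition decides whether any restriction on $a$ is needed. It is a quantitative version of the convexity condition in Malgrange's theory.

\begin{theorem}\label{thm-onto}
For a complete surface with positive spectrum and curvature bounded below, the following are equivalent.
\begin{enumerate}
\item[(i)] For every $f$ of exponential growth, $\Delta u=f$ has a solution of exponential growth.
\item[(ii)] There is $\Lambda>1$ such that, for all $R\ge1$, every bounded component of $M\setminus\overline{B_p(R)}$ is contained in $B_p(\Lambda R)$.
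\end{enumerate}
\end{theorem}

In higher dimensions the decay can still be removed if the curvature is bounded, at the price of one more exponential. No lower bound on the injectivity radius is required.

\begin{theorem}\label{thm-double}
Let $M$ be a complete manifold with positive spectrum and bounded sectional curvature. If $|f|\le Ce^{ar}$ with $a<2\sqrt{\lambda_1(M)}$, then $\Delta u=f$ has a solution with
\[
|u|\le A\exp(e^{Br}).
\]
Under the volume condition of Theorem \ref{thm-surface}, this holds for every $a$.
\end{theorem}

We do not claim Theorem \ref{thm-double} under a lower Ricci bound alone. Both growth rates above are needed as soon as the majorant fails to be integrable, even in bounded geometry.

\begin{theorem}\label{thm-examples}
Let $n\ge2$, $\lambda>0$, and let $\omega>0$ be nonincreasing with $\int_0^\infty\omega=\infty$. There are a complete $n$-manifold with $\lambda_1(M)\ge\lambda$, bounded curvature and positive injectivity radius, a smooth function $0\le f\le\omega(r)$, and $c>0$, such that no solution of $\Delta u=f$ is
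\[
O(e^{cr})\quad\text{if }n=2,\qquad\qquad O\big(\exp(e^{cr})\big)\quad\text{if }n\ge3.
\]
\end{theorem}

The existence proofs go by duality. Positive spectrum yields a Lipschitz function $\psi$ with $\Delta\psi\ge1$. The decay estimate of Agmon \cite{Ag} and Li--Wang \cite{LW} shows that $\psi$ grows linearly outside a small set. On surfaces we use $\psi$ as the weight in H\"ormander's $L^2$ inequality \cite{H}. In higher dimensions we use it to guide chains of balls, in a propagation of smallness argument of the kind that goes back to Landis \cite{La}. For certain hyperbolic surfaces, surjectivity on functions of moderate growth occurs in the work of Bunke and Olbrich \cite{BO}. Our examples for $n\ge3$ rest on the double exponential decay of Fourier modes in Sol geometry. Decay at this rate was obtained on cylinders, by a different construction, by Krymskii, Logunov and Pagano \cite{KLP}.

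Section \ref{sect-prel} collects the known results that we use. Theorems \ref{thm-surface} and \ref{thm-double} are proved in Section \ref{sect-poisson}, and the estimates found there are applied to Theorem \ref{thm-onto} in Section \ref{sect-onto}. Section \ref{sect-ex} contains the examples and the proofs of Theorems \ref{thm-examples} and \ref{thm-optimal}.

\section{Preliminaries}\label{sect-prel}

Until Section \ref{sect-ex} we assume $\lambda_1=\lambda_1(M)>0$ and $\mathrm{Ric}\ge-\kappa$, with $\kappa\ge0$. Positive constants $C,c$ may depend on $M$, $p$ and fixed parameters, but not on variable points or test functions.

\bigskip
\textbf{Comparison estimates}

The Bishop--Gromov theorem gives
\begin{equation}\label{eq-vol}
\mathrm{Vol}\,B_p(R)\le Ce^{CR},\qquad V(x)\ge ce^{-Cr(x)}.
\end{equation}
By Laplacian comparison, $\Delta d^2(x,\cdot)\le C$ weakly on $B_x(1)$.

If $h>0$ solves $\Delta h=-\mu h$ on $B_x(1)$ for a constant $\mu\ge0$, then
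\begin{equation}\label{eq-grad}
|\nabla\log h|(x)\le C(n,\kappa,\mu).
\end{equation}
This is the Cheng--Yau estimate \cite{CY} for the harmonic function $he^{\sqrt\mu\,t}$ on $B_x(1)\times\mathbb R$. We write $C_0=C(n,\kappa,0)$.

For smooth $u$ and $F=\sup_{B_x(1)}|\Delta u|$ we have
\begin{equation}\label{eq-mean}
|u(x)|\le\frac C{V(x)}\int_{B_x(1)}|u|+CF.
\end{equation}
This is the Li--Schoen mean value inequality \cite{LS} for the nonnegative subharmonic function $(|u|+F)e^t$ on $B_x(1)\times\mathbb R$.

\bigskip
\textbf{Green's function}

Let $G$ be the minimal positive Green's function. It is proved in \cite{MSW} that $\int_{B_p(R)}G(x,y)\,dy\le C(1+R)$ for all $x$ and $R$. Integrating over the superlevel sets of a nonincreasing function $\omega\ge0$ gives
\begin{equation}\label{eq-dini}
\int_MG(x,y)\,\omega(r(y))\,dy\le C\Big(\omega(0)+\int_0^\infty\omega\Big).
\end{equation}
Since $v=-\int G\,\Delta v$ for $v\in C_c^\infty(M)$, it follows that
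\begin{equation}\label{eq-sup}
\sup_M|v|\le C\sup_Me^r|\Delta v|\qquad\text{for }v\in C_c^\infty(M).
\end{equation}

\bigskip
\textbf{Three ball inequality}

If the sectional curvature is bounded, there are $\rho\in(0,\frac14)$ and $\theta\in(0,1)$ such that, for all $x$ and all smooth $v$, with $F=\sup_{B_x(1)}|\Delta v|$,
\begin{equation}\label{eq-three}
\sup_{B_x(2\rho)}|v|\le C\Big(\sup_{B_x(\rho)}|v|+F\Big)^\theta\Big(\sup_{B_x(1)}|v|+F\Big)^{1-\theta}.
\end{equation}
Indeed, the pull-back metric $\exp_x^*g$ has harmonic coordinates of a fixed size about $0\in T_xM$, with uniform $C^{1,\alpha}$ bounds \cite{JK}. In these coordinates (\ref{eq-three}) is the three spheres inequality for inhomogeneous divergence form equations with Lipschitz coefficients \cite{ARRV}, combined with the local $L^2$--$L^\infty$ estimate. It descends to $M$ because $\exp_x$ maps $B_0(s)$ onto $B_x(s)$.

\bigskip
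\textbf{Collapsing surfaces}

If $n=2$ and $V(x_i)\to0$, then a subsequence of $(M,x_i)$ converges in the pointed Gromov--Hausdorff sense to a line or a half-line. Indeed, by \cite{BGP} a subsequence converges to an Alexandrov space of dimension at most two, and dimension two would force convergence of areas. The limit is noncompact, so it is one of these two spaces.

\section{The Poisson equation}\label{sect-poisson}

We prove Theorems \ref{thm-surface} and \ref{thm-double} together, in three steps.
\begin{enumerate}
\item[(i)] By duality, it suffices to bound $\int e^{ar}|v|$ for test functions $v$ whose Laplacian decays fast.
\item[(ii)] We construct a weight $\psi$ which grows linearly outside a set $E$ with $\int_Ee^{ar}<\infty$. On $E$ the bound (\ref{eq-sup}) is enough.
\item[(iii)] Using $\psi$, we show that outside $E$ the function $v$ inherits decay from $\Delta v$. Only this step depends on the dimension.
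\end{enumerate}

\begin{lemma}\label{lem-dual}
Let $W\ge1$ be continuous and nondecreasing. Suppose that $\int_Me^{ar}|v|\le C$ for all $v\in C_c^\infty(M)$ with $W(r)|\Delta v|\le1$. If $|f|\le Ce^{ar}$, then (\ref{eq-pois}) has a solution with $|u|\le Ce^{Cr}W(r+1)$.
\end{lemma}

\begin{proof}
The linear functional $W(r)\Delta v\mapsto\int fv$ is well defined and bounded in the supremum norm. By the Hahn--Banach and Riesz theorems there is a finite signed measure $\nu$ with
\[
\int_Mfv=\int_MW(r)\,\Delta v\,d\nu\qquad\text{for all }v\in C_c^\infty(M).
\]
Thus $u=W(r)\nu$ solves (\ref{eq-pois}) as a distribution. By elliptic regularity it is a smooth function, and $\int|u|/W(r)<\infty$. Now apply (\ref{eq-mean}) and (\ref{eq-vol}).
\end{proof}

\begin{lemma}\label{lem-weight}
Let $0<a<2\sqrt{\lambda_1}$. There are $\varepsilon>0$ and a smooth function $\psi$ with $\Delta\psi\ge1$ and $|\nabla\psi|\le C$, such that $E=\{\psi<\varepsilon r\}$ satisfies
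\begin{equation}\label{eq-E}
\int_Ee^{ar}<\infty,\qquad V\le Ce^{-ar}\ \text{ on }E.
\end{equation}
Moreover, for $0<\rho\le1$ there is $c=c(\rho)>0$ such that every $x_0\in M$ begins a sequence with
\begin{equation}\label{eq-chain}
d(x_j,x_{j+1})=\rho,\qquad\psi(x_{j+1})\ge\psi(x_j)+c.
\end{equation}
\end{lemma}

\begin{proof}
Choose $a/2<\delta<\sqrt{\lambda_1}$ and put $\mu=(\lambda_1-\delta^2)/2$. For a nonzero $\chi\in C_c^\infty(M)$ with $\chi\ge0$, let
\[
h=(-\Delta-\mu)^{-1}\chi=\int_0^\infty e^{\mu t}e^{t\Delta}\chi\,dt.
\]
This is a smooth positive function in $W^{1,2}(M)$. Test its equation with $\zeta^2h$, where $\zeta=e^{\delta\min(r,j)}$. We get
\[
\lambda_1\int\zeta^2h^2\le\int|\nabla(\zeta h)|^2\le(\delta^2+\mu)\int\zeta^2h^2+\int\zeta^2h\chi.
\]
Letting $j\to\infty$ gives
\begin{equation}\label{eq-agmon}
\int_Mh^2e^{2\delta r}<\infty.
\end{equation}

Set $\psi=-\mu^{-1}\log h$ and $\varepsilon=(\delta-a/2)/\mu$. Then
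\[
\mu\Delta\psi=\mu+\chi/h+|\nabla\log h|^2\ge\mu.
\]
The gradient of $\psi$ is bounded, by (\ref{eq-grad}) away from the support of $\chi$ and by compactness near it. On $E$ we have $h^2e^{2\delta r}>e^{ar}$, so (\ref{eq-agmon}) gives the first part of (\ref{eq-E}). Since $\log(h^2e^{2\delta r})$ is Lipschitz, (\ref{eq-agmon}) also gives $Vh^2e^{2\delta r}\le C$, and the second part follows.

Finally, $\psi-C^{-1}d^2(x_j,\cdot)$ is subharmonic on $B_{x_j}(\rho)$. The maximum principle provides $x_{j+1}$ as in (\ref{eq-chain}), with $c=\rho^2/C$.
\end{proof}

We turn to step (iii), first for surfaces.

\begin{lemma}\label{lem-carleman}
Let $n=2$. For every $N\ge1$ there are $B\ge N$ and $C$ such that any $v\in C_c^\infty(M)$ with $|\Delta v|\le e^{-Br}$ satisfies $|v|\le Ce^{-Nr}$ on $M\setminus E$.
\end{lemma}

\begin{proof}
We derive H\"ormander's inequality in real form, so that no orientation is needed. Let $\varphi$ be smooth and let $K$ be the Gauss curvature. Put $H=\nabla^2v$ and $s=\langle\nabla\varphi,\nabla v\rangle$, and let $T$ be the trace-free part of $H+\frac12(d\varphi\otimes dv+dv\otimes d\varphi)$. In dimension two,
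\[
|T|^2=|H|^2+2H(\nabla\varphi,\nabla v)+\tfrac12|\nabla\varphi|^2|\nabla v|^2-\tfrac12(\Delta v)^2-s\Delta v.
\]
Let $I=\int|\nabla v|^2\Delta e^\varphi$. The Bochner formula and integration by parts give
\[
\int|H|^2e^\varphi=\frac I2+\int\big((\Delta v)^2+s\Delta v-K|\nabla v|^2\big)e^\varphi,
\qquad
\int2H(\nabla\varphi,\nabla v)e^\varphi=-I.
\]
Therefore
\[
0\le2\int|T|^2e^\varphi=\int\big((\Delta v)^2-(\Delta\varphi+2K)|\nabla v|^2\big)e^\varphi.
\]
Another integration by parts gives
\[
0\le\int|\nabla v+v\nabla\varphi|^2e^\varphi=\int\big(|\nabla v|^2-v^2\Delta\varphi\big)e^\varphi.
\]
Taking $\varphi=t\psi$ with $t\ge1+2\kappa$, we conclude that
\[
\int_Mv^2e^{t\psi}\le\int_M(\Delta v)^2e^{t\psi}.
\]

Since $\psi\le C(1+r)$, the right side is bounded by a constant once $B$ is large in terms of $t$, by (\ref{eq-vol}). If $x\notin E$, then $\psi\ge\varepsilon r(x)-C$ on $B_x(1)$. Hence (\ref{eq-mean}) and the Cauchy--Schwarz inequality yield
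\[
|v(x)|\le CV(x)^{-1/2}e^{-t\varepsilon r(x)/2}+Ce^{-Br(x)}.
\]
In view of (\ref{eq-vol}), it remains to choose first $t$ and then $B$ large.
\end{proof}

\begin{lemma}\label{lem-propagate}
Suppose that the sectional curvature is bounded. There are $\tau>0$, $B\ge1$ and $C$ such that any $v\in C_c^\infty(M)$ with $|\Delta v|\le\exp(-e^{Br})$ satisfies $|v|\le C\exp(-e^{\tau\psi})$ on $M$.
\end{lemma}

\begin{proof}
Take $\rho,\theta$ from (\ref{eq-three}) and $c$ from (\ref{eq-chain}), and define $\tau$ by $\theta e^{\tau c}=1$. Since $\psi\le C(1+r)$, we can fix $B$ so large that
\[
\sup_{B_x(1)}|\Delta v|\le C\exp(-e^{\tau\psi(x)})\qquad\text{for all }x.
\]
Let $(x_j)$ be a sequence as in (\ref{eq-chain}), and put
\[
m_j=\sup_{B_{x_j}(\rho)}|v|,\qquad\sigma_j=e^{\tau\psi(x_j)}.
\]
Then $\theta\sigma_{j+1}\ge\sigma_j$. We have $B_{x_j}(\rho)\subset B_{x_{j+1}}(2\rho)$, and $|v|\le C$ by (\ref{eq-sup}). So (\ref{eq-three}) gives
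\[
m_j\le C'(m_{j+1}+e^{-\sigma_{j+1}})^\theta.
\]
Choose $C_*$ with $C'(C_*+1)^\theta\le C_*$. Then $m_{j+1}\le C_*e^{-\sigma_{j+1}}$ implies $m_j\le C_*e^{-\sigma_j}$. Since $\psi(x_j)\to\infty$ and $v$ has compact support, $m_j=0$ for large $j$. Backward induction gives $|v(x_0)|\le C_*e^{-\sigma_0}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-surface} and \ref{thm-double}]
We may assume $a>0$. Take $\psi$ and $E$ from Lemma \ref{lem-weight}, and choose $N\ge1$ with $\int_Me^{(a-N)r}<\infty$. For Theorem \ref{thm-surface} let $W(t)=e^{Bt}$, with $B$ from Lemma \ref{lem-carleman}. For Theorem \ref{thm-double} let $W(t)=\exp(e^{Bt})$, with $B$ from Lemma \ref{lem-propagate}.

In both cases a test function with $W(r)|\Delta v|\le1$ satisfies $|v|\le Ce^{-Nr}$ outside $E$, and $|v|\le C$ everywhere by (\ref{eq-sup}). Thus
\begin{equation}\label{eq-final}
\int_Me^{ar}|v|\le C\int_Ee^{ar}+C\int_Me^{(a-N)r}\le C,
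\end{equation}
and Lemma \ref{lem-dual} gives the solution, after enlarging $B$.

If $V\ge ce^{-\gamma r}$, apply Lemma \ref{lem-weight} instead with a positive exponent in $(\gamma,2\sqrt{\lambda_1})$. Then $E$ is bounded by (\ref{eq-E}), so (\ref{eq-final}) holds for any $a$.
\end{proof}

\section{Application to surjectivity on surfaces}\label{sect-onto}

In this section $n=2$. Fix $\psi$ and $E$ from Lemma \ref{lem-weight}, with $a=\sqrt{\lambda_1}$, and put $Z_\eta=\{V\ge\eta\}$. By (\ref{eq-E}), the set $Z_\eta\cap E$ is bounded for every $\eta>0$. So Lemma \ref{lem-carleman} controls test functions on $Z_\eta$, and it remains to treat the collapsed part of $M$. We first show that one can leave this part at linear speed.

\begin{lemma}\label{lem-escape}
Assume condition (ii) of Theorem \ref{thm-onto}. There are $c_1\in(0,1]$ and $C$ such that every $x$ is the initial point of a $1$-Lipschitz curve $\gamma:[0,\infty)\to M$ with
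\[
r(\gamma(s))\ge c_1(r(x)+s)-C.
\]
\end{lemma}

\begin{proof}
A sphere in a line or half-line has at most two points. By Section \ref{sect-prel} we can therefore fix $Z=Z_\eta$ with the following property: if $y\notin Z$, then among any three points at distance $1$ from $y$, two are within distance $\frac12$ of each other. Decreasing $\eta$, we may assume $\overline{B_p(2\Lambda)}\subset Z$.

Let $x\in Z$, so that $\psi(x)\ge\varepsilon r(x)-C$. Join the points of (\ref{eq-chain}), with $x_0=x$ and $\rho=1$, by minimal geodesics. The resulting curve is as required, since
\[
C\big(1+r(\gamma(s))\big)\ge\psi(\gamma(s))\ge\varepsilon r(x)+cs-C.
\]

Now let $x\notin Z$ and $R=r(x)$. By (ii), the component of $M\setminus\overline{B_p(R/\Lambda)}$ containing $x$ is unbounded. Choose a path in it from $x$ to a point where $r=2R+2$. Put $x_0=x$. As long as $x_j\notin Z$ and $r(x_j)<2R$, let $x_{j+1}$ be the last point of the path at distance $1$ from $x_j$. Write $r_j=r(x_j)$.

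Suppose that $j\ge1$ and $x_{j+1}$ is defined. Then $d(x_{j-1},x_{j+1})>1$. Hence the point at distance $1$ from $x_j$ on a minimal geodesic to $p$ is within $\frac12$ of $x_{j-1}$ or $x_{j+1}$, and
\[
\min(r_{j-1},r_{j+1})\le r_j-\tfrac12.
\]
Consequently, once an increment of $(r_j)$ is less than $\frac12$, all later increments are at most $-\frac12$. As $r_0=R$ and $0\le r_j\le2R+1$, the process stops after at most $6R+5\le9R$ steps. Joining the $x_j$ by minimal geodesics, we get a curve of length at most $9R$ in $\{r\ge R/(2\Lambda)\}$ which ends in $Z$ or in $\{r\ge2R\}$.

If the endpoint is not in $Z$, repeat the construction from it. The successive radii $R_i$ at least double. So on the $i$-th piece the concatenated curve, parametrized by arclength, satisfies
\[
r(x)+s\le19R_i\le38\Lambda\,r(\gamma(s)).
\]
If some piece ends in $Z$, continue with the curve already constructed for that endpoint. In either case the lemma follows.
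\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-onto}]
Assume (ii), and define
\[
\phi(x)=\sup_\gamma\,\inf_{s\ge0}\big(r(\gamma(s))-c_1s\big),
\]
where $\gamma$ runs over the $1$-Lipschitz curves starting at $x$. Then $c_1r-C\le\phi\le r$. Prefixing a geodesic segment to $\gamma$ shows that $\phi$ is $2$-Lipschitz. Taking tails of a curve which attains the supremum up to $1$ shows that
\begin{equation}\label{eq-rise}
\max_{\overline{B_x(s)}}\phi\ge\phi(x)+c_1s-1\qquad\text{for all }x\in M,\ s>0.
\end{equation}

\begin{claim}\label{claim-thin}
For $N>C_0/c_1$ there are $\eta>0$ and $C$ such that, for all $v\in C_c^\infty(M)$,
\[
\sup_Me^{N\phi}|v|\le C\sup_Me^{N\phi}|\Delta v|+C\sup_{Z_\eta}e^{N\phi}|v|.
\]
\end{claim}

\begin{proof}
Suppose that $v_i$ violates the inequality with $C=i$ and $\eta=1/i$. Let $x_i$ be a maximum point of $e^{N\phi}|v_i|$, and normalize $v_i(x_i)=1$. Then $V(x_i)<1/i$ and
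\begin{equation}\label{eq-blow}
\max\{|v_i|,\ i|\Delta v_i|\}\le e^{-N(\phi-\phi(x_i))}\le e^{2Nd(x_i,\cdot)}.
\end{equation}
For fixed $R$, choose a smooth domain $D_i$ between $B_{x_i}(R)$ and $B_{x_i}(R+1)$. Let $w_i$ be harmonic on $D_i$ with boundary values $v_i$. Since $\Delta\psi\ge1$, the maximum principle gives
\[
\sup_{D_i}|v_i-w_i|\le\sup_{D_i}|\Delta v_i|\cdot\operatorname{osc}_{D_i}\psi\longrightarrow0.
\]
The $w_i$ are uniformly bounded, so by (\ref{eq-grad}) their gradients are uniformly bounded on $B_{x_i}(R-1)$. Along a diagonal subsequence, $(M,x_i)$ converges to a line or half-line $(X,o)$, and $v_i$ converges locally uniformly to a continuous function $w$ with $w(o)=1$. The limit has three properties.
\begin{enumerate}
\item[(a)] For each $s>0$ there is $y_s\in X$ with $\frac12(c_1s-1)\le d(o,y_s)\le s$ and $|w(y_s)|\le e^{-N(c_1s-1)}$. This follows from (\ref{eq-rise}), (\ref{eq-blow}) and the Lipschitz bound for $\phi$.
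\item[(b)] Each value $w(y)$ lies between the minimum and the maximum of $w$ on any sphere centered at $y$, by the maximum principle for $w_i$.
\item[(c)] If $w\ge0$ on $X$, then $w\ge e^{-C_0d(o,\cdot)}$. This follows from (\ref{eq-grad}), applied to $w_i+\varepsilon_i>0$ with suitable $\varepsilon_i\to0$.
\end{enumerate}
If $X$ is a half-line, (b) at the endpoint gives $w\equiv1$, contrary to (a). Let $X$ be a line. By (b), dyadic subdivision and continuity, the values of $w$ on any interval lie between its values at the ends. So $w$ is monotone. By (a) it tends to $0$ at one end of $X$, and hence $w\ge0$. Now (a) and (c) contradict $Nc_1>C_0$ as $s\to\infty$.
\end{proof}

Given $a$, choose $N>\max(1,C_0/c_1)$ with $\int_Me^{(a-Nc_1)r}<\infty$, and take $B$ from Lemma \ref{lem-carleman}. Let $v$ be a test function with $|\Delta v|\le e^{-Br}$. Since $Z_\eta\cap E$ is bounded, that lemma and (\ref{eq-sup}) give $|v|\le Ce^{-Nr}$ on $Z_\eta$. By Claim \ref{claim-thin} and $c_1r-C\le\phi\le r$, we get $|v|\le Ce^{-Nc_1r}$ on all of $M$. Lemma \ref{lem-dual} now gives (i).

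Conversely, assume (i). By (\ref{eq-vol}) there is a smooth $f>0$ of exponential growth with $\int_{B_x(1)}f\ge e^{r(x)}$ for all $x$. Let $u$ be a solution of exponential growth. The Caccioppoli inequality and (\ref{eq-vol}) give $\int_{B_p(R+1)}|\nabla u|\le Ce^{CR}$.

Let $D$ be a bounded component of $M\setminus\overline{B_p(R)}$. Put $\zeta=\min(r-R,1)$ on $D$ and $\zeta=0$ elsewhere. This is a compactly supported Lipschitz function. For $x\in D$ with $r(x)\ge R+2$,
\[
e^{r(x)}\le\int_Mf\zeta=-\int_M\langle\nabla u,\nabla\zeta\rangle\le Ce^{CR}.
\]
This proves (ii).
\end{proof}

\section{Examples}\label{sect-ex}

Each construction below has $\lambda_1(M)\ge\lambda_0$ for a constant $\lambda_0>0$ independent of $\omega$. To reach a prescribed $\lambda$, apply the construction to $\omega(\sqrt{\lambda_0/\lambda}\,t)$ and multiply the metric by $\lambda_0/\lambda$.

The following lemma shows that a source spread over a long interval makes a nonnegative solution large already at the beginning of that interval.

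\begin{lemma}\label{lem-ode}
Let $s'\ge s+2$. Suppose that on $[s,s']$ we have $Y\ge0$, $F\ge0$, $1\le q\le2$ and
\[
Y''+qY'-QY\le-F,\qquad\int_s^{s'}(Q+q')^+\le\frac12.
\]
Then $\int_{s+1}^{s'-1}F\le12\max_{[s,s+1]}Y$.
\end{lemma}

\begin{proof}
Let $m=\max_{[s,s+1]}Y$. By the mean value theorem, $Y'(\sigma)\le m$ for some $\sigma\in(s,s+1)$. Put $Y_*=\max_{[\sigma,s']}Y$ and $P=Y'+qY$. Since $P'\le(Q+q')Y-F$,
\[
P(t)\le3m+\frac{Y_*}2-\int_\sigma^tF\qquad\text{for }t\in[\sigma,s'].
\]
If $Y_*$ is attained at $\sigma$, then $Y_*\le m$. Otherwise $Y'\ge0$ at a maximum point, so $Y_*\le P$ there. In both cases $Y_*\le6m$. Finally, some $t\in(s'-1,s')$ has $P(t)\ge Y'(t)\ge-Y_*$, and the displayed inequality at this $t$ gives the result.
\end{proof}

\subsection{Dimension at least three}

\begin{proof}[Proof of Theorem \ref{thm-examples} for $n\ge3$]
Let $\Gamma=\{(i+j\sqrt2,\,i-j\sqrt2):i,j\in\mathbb Z\}$. This is a lattice, and each nonzero $(x,y)\in\Gamma$ has $|xy|\ge1$. On $M=\mathbb R\times(\mathbb R^2/\Gamma)\times T^{n-3}$, with $T^{n-3}$ a flat torus, consider
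\[
g=dt^2+J^2e^{-2b}dx^2+e^{2b}dy^2+g_{T^{n-3}},\qquad J=\cosh2t.
\]
The function $b(t)$ will satisfy $b(t)=t$ for $t\le10$ and $|b'|\le1$, with $b''$ bounded.

For any such $b$ the curvature is bounded. The slices $\{t=\mathrm{const}\}$ are flat tori with systole bounded below, because
\[
J^2e^{-2b}x^2+e^{2b}y^2\ge2J|xy|\ge2\qquad\text{on }\Gamma\setminus\{0\}.
\]
On slabs of width two, $g$ is uniformly comparable to a product. Thus $V\ge c$, and the injectivity radius is positive by \cite{CGT}. The field $X=\tanh(2t)\,\partial_t$ has $\operatorname{div}X=2$ and $|X|\le1$, so expanding $\int|\nabla v+vX|^2\ge0$ gives $\lambda_1(M)\ge1$.

Take $p$ in the slice $t=0$. Its diameter $d_0$ does not depend on $b$, and $r\le|t|+d_0$. Choose a smooth $F$ with $0\le F(t)\le\omega(|t|+d_0)$ and $\int_0^\infty F=\infty$. The function $\Theta=\cos\pi(x+y)$ is $\Gamma$-periodic, and we set
\[
f=\tfrac12F(t)(1+\Theta).
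\]

We now define $b$. Put $s_1=10$. Given $s_k$ with $b(s_k)=10$, choose $s_k'\ge s_k+2$ with
\begin{equation}\label{eq-long}
\int_{s_k+1}^{s_k'-1}F\ge\exp(e^{s_k}),
\end{equation}
and put $\tau_k=4s_k'$. Let $b'=1$ on $[s_k,s_k']$ and $b'=-1$ on $[s_k'+1,\tau_k+1]$. From $\tau_k+2$ on, let $b'=1$ until $b$ returns to $10$, and call that time $s_{k+1}$. On the two remaining unit intervals use fixed smooth transitions.

Suppose that $\Delta u=f$ and $|u|\le C\exp(e^{r/5})$. Let $U(t)$ be the mean of $-4u\Theta$ over the slice. Then $|U(t)|\le C\exp(e^{t/4})$ for $t\ge0$, and
\[
LU:=U''+qU'-QU=-F,\qquad q=2\tanh2t,\quad Q=\pi^2(J^{-2}e^{2b}+e^{-2b}).
\]
On $[\tau_k-1,\tau_k+1]$ we have $b\le3-\tau_k/2$, so $Q\ge e^{\tau_k-6}$. With $m_k=e^{\tau_k/3}$, it follows that $L\cosh(m_k(t-\tau_k))\le0$ there for large $k$. The maximum principle gives
\[
U(\tau_k)\ge-\frac{C\exp(e^{(\tau_k+1)/4})}{\cosh m_k}\ge-1
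\]
for large $k$. Since $Y=U+1$ satisfies $LY\le-F\le0$, the maximum principle on the intervals $[\tau_k,\tau_{k+1}]$ shows that $Y(t)\ge0$ for all large $t$.

On $[s_k,s_k']$ we have $b=10+t-s_k\le t$, so
\[
0\le Q+q'\le\pi^2\big(4e^{-2t}+e^{-20-2(t-s_k)}\big)+16e^{-4t}.
\]
The integral of the right side over this interval is less than $\frac12$. By Lemma \ref{lem-ode} and (\ref{eq-long}),
\[
\exp(e^{s_k})\le12\max_{[s_k,s_k+1]}Y\le C\exp(e^{(s_k+1)/4}).
\]
This is false for large $k$.
\end{proof}

\subsection{Surfaces}

Both of our surfaces are built from a perforated hyperbolic plane. Let $p\in\mathbb H^2$ and let $\varrho$ be the hyperbolic distance from $p$. Let $S\subset\{\varrho\ge10\}$ be a set with mutual distances at least $10$, and put $\Omega=\mathbb H^2\setminus\bigcup_{z\in S}B_z(1)$. Balls in this subsection are hyperbolic, and $(\sigma,\vartheta)$ are polar coordinates about $z\in S$.

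\begin{lemma}\label{lem-perforated}
There are absolute constants $\beta\in(0,1]$ and $C_1$ with the following property. If $g$ is a metric on $\Omega$ with $\frac1{16}g_{\mathbb H^2}\le g\le16g_{\mathbb H^2}$, then the distance from $p$ in $(\Omega,g)$ is at most $C_1\varrho$, and
\[
\beta\Big(\int_\Omega v^2+\int_{\partial\Omega}v^2\Big)\le\int_\Omega|\nabla v|^2
\]
for every smooth $v$ of bounded support, with no boundary condition.
\end{lemma}

\begin{proof}
It suffices to treat the hyperbolic metric. For the distance, replace each chord that a geodesic cuts from a removed disc by the shorter boundary arc.

For the inequality, let $A_z=B_z(2)\setminus B_z(1)$. Subtract from $v$ its mean over $A_z$, apply a fixed Sobolev extension operator, and add the mean back. By the Poincar\'e inequality on $A_z$, the extension $\tilde v$ satisfies $\int_{B_z(1)}|\nabla\tilde v|^2\le C\int_{A_z}|\nabla v|^2$. Since $\tilde v$ has compact support and $\lambda_1(\mathbb H^2)=\frac14$, we obtain $\int_\Omega v^2\le C\int_\Omega|\nabla v|^2$. The trace inequality on the disjoint annuli $A_z$ then controls the boundary term.
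\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-examples} for $n=2$]
Put $a_1=20$ and write $s_k=2a_k+3$, $s_k'=a_{k+1}-3$. As $\int\omega=\infty$, we can choose the $a_k$ inductively, together with a smooth $F$ supported in $\bigcup(s_k,s_k')$, so that $s_k'\ge s_k+2$ and
\[
0\le F(t)\le\omega(C_1t),\qquad\int_{s_k+1}^{s_k'-1}F\ge e^{ka_k}.
\]
Let $S$ be a maximal $10$-separated subset of $\mathcal A=\bigcup_k\{a_k\le\varrho\le2a_k\}$. On each annulus $1\le\sigma\le2$, multiply the metric by a fixed smooth factor with values in $[\frac1{16},1]$, equal to $\sinh^{-2}\sigma$ near $\sigma=1$ and to $1$ near $\sigma=2$. The new metric is cylindrical near $\partial\Omega$.

Let $M$ be the double of $\Omega$ and let $\iota$ be its reflection. Then $M$ is complete, with bounded curvature and positive injectivity radius. By Lemma \ref{lem-perforated}, $\lambda_1(M)\ge\beta$. Put $f=F(\varrho)$ on the sheet containing $p$ and $f=0$ on the other sheet, so that $0\le f\le\omega(r)$.

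Suppose that $\Delta u=f$ and $|u|\le Ce^{cr}$. On the first sheet, $w=u\circ\iota-u$ satisfies
\[
\Delta w=-F(\varrho),\qquad w|_{\partial\Omega}=0,\qquad|w|\le Ce^{cC_1\varrho}.
\]
By conformal invariance, $w^-=\max(-w,0)$, extended by zero, is subharmonic on $\mathbb H^2$. Each $x\in\mathcal A$ is within distance $10$ of some $z\in S$. Comparison with the radial harmonic function on $B_z(11)\setminus B_z(1)$ gives
\[
w^-(x)\le\theta_0\sup_{B_x(21)}w^-
\]
with an absolute constant $\theta_0<1$. Iterating this $\lfloor a_k/42\rfloor$ times, we find
\[
w^-\le C\theta_0^{\,a_k/42}e^{2cC_1a_k}\qquad\text{on }\{\varrho=3a_k/2\}.
\]
If $c$ is small, the right side tends to zero. The maximum principle then gives $w\ge0$.

For $t\in[s_k,s_k']$, the mean $Y(t)\ge0$ of $w$ over $\{\varrho=t\}$ solves $Y''+\coth(t)\,Y'=-F$. Lemma \ref{lem-ode} gives $e^{ka_k}\le Ce^{2cC_1a_k}$, which is false for large $k$.
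\end{proof}

The last example shows that the threshold in Theorem \ref{thm-surface} is not attained, even if $e^{2\sqrt{\lambda_1}\,r}$ is multiplied by a subexponentially decaying factor.

\begin{proof}[Proof of Theorem \ref{thm-optimal}]
Let $n\ge3$. If $\omega$ is integrable, then it is nonincreasing, and $-\int Gf$ is a bounded solution by (\ref{eq-dini}). Otherwise (i) fails by Theorem \ref{thm-examples}, applied to $\min(\omega,\omega(0))$.

For $n=2$, Theorem \ref{thm-surface} shows that (ii) implies (i). Suppose that (ii) fails. By scaling we may take $\lambda=\beta^2/4$, with $\beta$ from Lemma \ref{lem-perforated}. Then $\omega$ is nondecreasing and $\limsup t^{-1}\log\omega(t)\ge\beta$.

Put $R_3=10$. Given $R_k$, with $k\ge3$, choose $\ell_k\ge kR_k$ such that
\begin{equation}\label{eq-omega}
\omega(k\ell_k)\ge e^{\beta(k-\frac12)\ell_k},
\end{equation}
and set
\[
L_k=(k-1)\ell_k,\qquad R_k'=R_k+2\ell_k+6,\qquad R_{k+1}=R_k'+10.
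\]
Let $S$ consist of the points $z_k,z_k'$ at distances $R_k,R_k'$ from $p$ along a ray. Attach to $\Omega$ the handles
\[
T_k=[-L_k,L_k]\times S^1,\qquad g=ds^2+J_k(s)^2d\vartheta^2,\qquad J_k(s)=\frac{\cosh\beta s}{\cosh\beta L_k},
\]
gluing $s=-L_k$ to $\partial B_{z_k}(1)$ and $s=L_k$ to $\partial B_{z_k'}(1)$. On the two adjacent annuli $1\le\sigma\le2$, interpolate the warping function from $J_k(L_k+\sigma-1)$ to $\sinh\sigma$ with a fixed cutoff. Both functions take values in $[1,4]$ and have uniformly bounded derivatives. We obtain a complete surface $M$ of bounded curvature, and Lemma \ref{lem-perforated} applies to $\Omega$.

On $T_k$ the field $X=\frac\beta2\tanh(\beta s)\,\partial_s$ has $\operatorname{div}X=\beta^2/2$ and $|X|\le\beta/2$. Expanding $\int_{T_k}|\nabla v+vX|^2\ge0$ gives
\[
\int_{T_k}|\nabla v|^2\ge\frac{\beta^2}4\int_{T_k}v^2-\frac\beta2\int_{\partial T_k}v^2.
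\]
Adding these inequalities to that of Lemma \ref{lem-perforated} shows that $\lambda_1(M)\ge\beta^2/4$.

Next we check that $r\ge L_k+\ell_k=k\ell_k$ on the band $\ell_k\le s\le\ell_k+1$ of $T_k$. Consider a curve from $p$ to this band. If it last enters $T_k$ through $s=-L_k$, its length is at least $L_k+\ell_k$. Otherwise it first has to reach $s=L_k$. To do so it crosses either all of $T_k$ or the annulus $R_k+2\le\varrho\le R_k'-2$, which takes length at least $2\ell_k+2$. It then travels a further distance of at least $L_k-\ell_k-1$.

Fix a nonzero $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$. Put $f=0$ on $\Omega$ and
\[
f=e^{\beta(L_k+\ell_k/2)}\chi(s-\ell_k)\qquad\text{on }T_k.
\]
By (\ref{eq-omega}), $0\le f\le\omega(r)$.

Suppose that $u$ is a solution of exponential growth. Its mean $U(s)$ over the circles of $T_k$ satisfies $(J_kU')'=J_kf$. Multiply this by $H(s)=\int_s^{L_k}(\cosh\beta t)^{-1}dt$ and integrate by parts. Since $J_kH'$ is constant,
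\begin{equation}\label{eq-handle}
\int_{-L_k}^{L_k}fHJ_k\,ds=-U'(-L_k)H(-L_k)+\frac{U(L_k)-U(-L_k)}{\cosh\beta L_k}.
\end{equation}
For $0\le s\le L_k-1$ we have $H(s)\cosh\beta s\ge e^{-\beta}$. So the left side of (\ref{eq-handle}) is at least $ce^{\beta\ell_k/2}$.

On the right side, $H(-L_k)\le\pi/\beta$. On $[-L_k,-L_k+1]$ the function $J_kU'$ is constant, $J_k\le1$ and $r\le CR_k$. Hence
\[
|U'(-L_k)|\le|U(-L_k+1)-U(-L_k)|\le Ce^{CR_k}\le Ce^{C\ell_k/k}.
\]
Also $r\le C\ell_k$ on $\partial T_k$, so $|U(\pm L_k)|\le Ce^{C\ell_k}$. Altogether
\[
ce^{\beta\ell_k/2}\le Ce^{C\ell_k/k}+Ce^{(C-\beta(k-1))\ell_k},
\]
with constants independent of $k$. This is false for large $k$, so (i) fails.
\end{proof}

\end{document}
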